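# Stackelberg vs. Nash in Security Games: Exact Conditions for Equivalence, Interchangeability, and Uniqueness

Claude

*Autonomous unpublished manuscript*

## Abstract

A defender who does not know whether her strategy will be observed would like one strategy that is both a Stackelberg and a Nash equilibrium strategy. Korzhyk, Yin, Kiekintveld, Conitzer, and Tambe (2011) proved that every Stackelberg strategy has this property when the attacker strikes one target and subsets of schedules are schedules. This hypothesis excludes domains such as air marshal scheduling.

We determine exactly which scheduling constraints give such guarantees. First, against a single attack, Stackelberg strategies are Nash strategies for all payoffs if and only if any target that can be left uncovered can be dropped from a deployment without uncovering another. For two-flight tours, it suffices that every flight lies on two tours. Second, against multiple attacks, this guarantee holds if and only if the defender controls the coverage of at most one target. Third, against multiple attacks, Nash equilibria are interchangeable for all payoffs if and only if the coverable sets form a matroid. The same condition characterizes generic uniqueness of the equilibrium outcome. Finally, we find the sharp threshold for the first guarantee under random schedules, and we extend the classification to Bayesian attackers.

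## 1. Introduction

Security games model the allocation of checkpoints, patrols, and air marshals to targets (Kiekintveld et al., 2009). If the attacker observes the defender's mixed strategy, the usual solution concept is Strong Stackelberg Equilibrium (SSE). If he does not, it is Nash equilibrium (NE). The defender often cannot tell which case she is in.

Korzhyk, Yin, et al. (2011) addressed this dilemma for an attacker with one resource. They showed that Nash equilibria are interchangeable, and that SSE strategies are NE strategies under the *SSAS* property (Subsets of Schedules Are Schedules). An air marshal cannot fly half a tour, so SSAS fails in one of their two motivating domains, and they studied that case by simulation. Interchangeability was later extended to multiple attacker resources (Korzhyk, Conitzer, & Parr, 2011) and to Bayesian attackers (Li, Conitzer, & Korzhyk, 2016; Conitzer, 2026). These extensions assume identical defender resources that each cover one arbitrary target.

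We replace these sufficient conditions by the necessary and sufficient conditions in Table 1.

| Attacker | SSE strategies are NE strategies | NE are interchangeable |
|---|---|---|
| One resource | iff the release property holds (Theorem 3.4) | always (Korzhyk, Yin, et al., 2011) |
| $L$ resources, any fixed $2\le L<n$ | iff at most one target is contested (Theorem 4.1) | iff the coverable sets form a matroid (Theorem 4.6) |
| Arbitrary Bayesian types | iff no target is contested (Theorem 6.1) | generically, iff the defender's family is uniform (Theorem 6.1) |

Table 1: Conditions on the defender's constraints under which each guarantee holds for all payoffs (almost all, in the last entry). Here $n$ is the number of targets.

The release property is much weaker than SSAS, because the defender may take on new targets while dropping one. Suppose that a marshal can combine either of two outbound flights with either of two return flights. No proper subset of a tour is a tour. Yet each flight can be dropped while its partner is kept, and this is enough for the guarantee.

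Section 2 fixes notation. Sections 3 and 4 treat one and several attacker resources. Section 5 treats random schedules, and Section 6 treats Bayesian attackers. Section 7 discusses related work, and Section 8 concludes.

## 2. Definitions and Notation

The targets are $T=\{1,\dots,n\}$, with $n\ge2$. Each of the defender's $K$ resources has a nonempty family $S_r$ of schedules, which are subsets of $T$. Her pure strategies form the family
$$\mathcal D=\{s_1\cup\dots\cup s_K : s_r\in S_r\}.$$
Every nonempty family of subsets of $T$ arises in this way. A set is *coverable* if it is contained in a member of $\mathcal D$. A target is *contested* if it belongs to some members of $\mathcal D$ but not to all.

We identify a mixed strategy with its vector $c$ of coverage probabilities. The probability that target $i$ is attacked is $a_i$. For a vector $x$, we write $x(S)=\sum_{i\in S}x_i$.

An attack on $i$ gives the defender $U_d^c(i)$ if $i$ is covered and $U_d^u(i)$ otherwise. The attacker's payoffs are $U_a^c(i)$ and $u_i=U_a^u(i)$. We always list payoffs in the order (covered, uncovered). The only assumptions are
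$$\delta_i=U_d^c(i)-U_d^u(i)>0,\qquad \gamma_i=U_a^u(i)-U_a^c(i)>0.$$
The admissible payoffs form an open subset of $\mathbb R^{4n}$, and "almost all" refers to Lebesgue measure.

The *value* of target $i$ is $v_i(c)=u_i-\gamma_ic_i$, and its *weight* is $w_i=\delta_ia_i$. The attacker's and defender's utilities are, respectively,
$$\sum_i a_iv_i(c)\qquad\text{and}\qquad \sum_i a_iU_d^u(i)+\sum_i w_ic_i .$$
Thus the defender best-responds exactly when every set in her support has maximum weight. Since $w\ge0$, such a set also has maximum weight among all coverable sets.

An NE is a pair $(c,a)$ of mutual best responses. In an SSE, the defender chooses $c$ to maximize her utility, given that the attacker best-responds and breaks ties in her favor. We write $\Omega_{NE}$ and $\Omega_{SSE}$ for the two sets of defender strategies. Equilibria are *interchangeable* if $(c,a')$ is an NE whenever $(c,a)$ and $(c',a')$ are.

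Let $E(c)=\max_i v_i(c)$ and $E^*=\min_c E(c)$. We use Theorem 3.4 of Korzhyk, Yin, et al. (2011): with one attacker resource and any $\mathcal D$,
$$\Omega_{NE}=\{c:E(c)=E^*\}.\tag{1}$$

## 3. Equilibria with One Attacker Resource

### 3.1 When SSE Strategies Are NE Strategies

**Definition 1.** A family $\mathcal D$ has the *release property* if, for every $B\in\mathcal D$ and every contested $k\in B$, some member of $\mathcal D$ contains $B\setminus\{k\}$ but not $k$.

SSAS implies this property, since it makes $B\setminus\{k\}$ itself a member.

**Lemma 3.1.** *Suppose that $\mathcal D$ has the release property. For every strategy $c$ and contested target $k$, there is a strategy $c^\circ$ with $c^\circ_k=0$ and $c^\circ_j\ge c_j$ for all $j\ne k$.*

*Proof.* Replace each set in the support that contains $k$ by a set given by Definition 1. ∎

The next proof lowers the coverage of a minimax strategy, as in Theorem 3.8 of Korzhyk, Yin, et al. (2011). The new observation is that only one coordinate must fall, while the others are free to rise.

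**Lemma 3.2.** *If $\mathcal D$ has the release property, then $\Omega_{SSE}\subseteq\Omega_{NE}$.*

*Proof.* Let $c$ be an SSE strategy. We may take the attacker's response to be a single target $k$. By (1), it suffices to rule out $v_k(c)=E(c)>E^*$.

Suppose this inequality holds, and choose $c^*$ with $E(c^*)=E^*$. Then $v_k(c^*)<v_k(c)$, so $k$ is contested. Apply Lemma 3.1 to $c^*$ to obtain $c^\circ$. Along the segment from $c^*$ to $c^\circ$, every target other than $k$ has value at most $E^*$. The value of $k$ moves from at most $E^*$ to $u_k\ge v_k(c)>E^*$.

Hence some $c'$ on the segment has $v_k(c')=E^*$. Target $k$ is a best response to $c'$, and $c'_k>c_k$. Committing to $c'$ is therefore strictly better than committing to $c$, a contradiction. ∎

**Lemma 3.3.** *If $\mathcal D$ lacks the release property, then $\Omega_{SSE}\cap\Omega_{NE}=\emptyset$ on a nonempty open set of payoffs.*

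*Proof.* Let the property fail at $B$ and $k$, and put $X=B\setminus\{k\}$. Since $k$ is contested, $X$ is nonempty. Every member containing $X$ contains $k$, so every strategy satisfies
$$1-c_k\le\sum_{j\in X}(1-c_j).\tag{2}$$
Take any payoffs within $\epsilon=1/(10n)$ of the following.

| | $j\in X$ | $k$ | $j\notin B$ |
|---|---|---|---|
| Defender | $(1,0)$ | $(3,2)$ | $(1,0)$ |
| Attacker | $(0,1)$ | $(-1,2)$ | $(-3,-2)$ |

In an NE $(c,a)$, only targets in $B$ are attacked. The defender can cover all of $B$, so she covers every attacked target with probability one. Hence $E(c)\le\epsilon$, which gives $1-c_j\le2\epsilon$ for $j\in X$. By (2), $1-c_k\le1/5$, and so
$$v_k(c)\le-2/5+\epsilon<-\epsilon\le v_j(c)\qquad(j\in X).$$
Committing to $c$ thus draws an attack on $X$ and gives the defender at most $1+\epsilon$. Committing to a member that omits $k$ draws an attack on $k$ and gives her at least $2-\epsilon$. So $c\notin\Omega_{SSE}$. ∎

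Lemmas 3.2 and 3.3 give our first main result.

**Theorem 3.4.** *With one attacker resource, the following are equivalent:*

1. *$\mathcal D$ has the release property.*
2. *$\Omega_{SSE}\subseteq\Omega_{NE}$ for all payoffs.*
3. *$\Omega_{SSE}\cap\Omega_{NE}\ne\emptyset$ for almost all payoffs.*

### 3.2 Consequences for Schedules

The family $\mathcal D$ may be exponentially large, but the property can be certified one resource at a time.

**Proposition 3.5.** *If each family $S_r$ has the release property, then so does $\mathcal D$.*

*Proof.* Let $B=s_1\cup\dots\cup s_K$, and let $k\in B$ be contested in $\mathcal D$. Every resource then has a schedule that omits $k$. So whenever $k\in s_r$, the target $k$ is contested in $S_r$, and we can replace $s_r$ by a schedule containing $s_r\setminus\{k\}$ but not $k$. The new union is the required set. ∎

**Corollary 3.6.** *Suppose that the resources are identical and may stay idle, and that the nonempty schedules are the edges of a simple graph on $T$. For every $K\ge1$, we have $\Omega_{SSE}\subseteq\Omega_{NE}$ for all payoffs if and only if no vertex has degree exactly one.*

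*Proof.* If no vertex has degree one, we release $k$ from the edge $\{j,k\}$ by taking another edge at $j$. Proposition 3.5 then applies. If $k$ is the only neighbor of $j$, the release property fails at $B=\{j,k\}$ and $k$. Now use Theorem 3.4. ∎

The "if" direction does not need idle resources. It also allows a different graph for each marshal.

## 4. Multiple Attacker Resources

### 4.1 Model Description

The attacker now strikes exactly $L$ distinct targets, where $2\le L<n$, and payoffs add over targets. His strategies are the vectors $a\in[0,1]^n$ with $a(T)=L$. The family $\mathcal D$ remains arbitrary. If $a$ is a best response to $c$ and $\lambda$ is the $L$-th largest value, then
$$a_i>0\Rightarrow v_i(c)\ge\lambda,\qquad a_i<1\Rightarrow v_i(c)\le\lambda.\tag{3}$$

The *outcome* of a profile $(c,a)$ consists of $a$ and the numbers $c_i$ with $a_i>0$. It determines both players' utilities.

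The coverable sets *form a matroid* if, whenever $A$ and $B$ are coverable and $|A|<|B|$, the set $A\cup\{i\}$ is coverable for some $i\in B\setminus A$. We use standard facts about matroids and the greedy algorithm (Oxley, 2011).

### 4.2 Overview of the Results

We first show that no nontrivial restriction on schedules restores the inclusion $\Omega_{SSE}\subseteq\Omega_{NE}$. Interchangeability is more robust, but it can also fail.

**Example 1.** Let $n=3$, $L=2$, and $\mathcal D=\{\{1,2\},\{3\}\}$. Give the attacker payoffs $(1,2)$, $(0,3)$, $(4,5)$ on the three targets, and let $\delta=(8,1,4)$. In one NE, the defender covers $\{1,2\}$ and the attacker strikes $\{1,3\}$. In another, she covers $\{3\}$ and he strikes $\{2,3\}$. His best response is unique in each case, so these equilibria are not interchangeable. This remains true if all subsets of the schedules are added.

We show that a version of this example occurs whenever the coverable sets do not form a matroid, and that there is no other obstruction.

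### 4.3 Detailed Proofs

**Theorem 4.1.** *Fix $2\le L<n$. If at most one target is contested, then $\Omega_{SSE}\subseteq\Omega_{NE}$ for all payoffs. Otherwise, $\Omega_{SSE}\cap\Omega_{NE}=\emptyset$ on a nonempty open set of payoffs.*

*Proof.* With no contested target, the defender has only one strategy. Suppose that only target 1 is contested, and let $c\in\Omega_{SSE}$. If $c_1=1$, then $c$ is a best response to every attack. If some best response to $c$ avoids target 1, then every defender strategy is a best response to it. In both cases $c\in\Omega_{NE}$. In the remaining case, $c_1<1$ and $v_1(c)$ exceeds the $L$-th largest value among the other targets. A small increase in $c_1$ preserves the attacker's best responses and helps the defender, which is impossible.

Now suppose that targets 1 and 2 are contested. Choose $H\subseteq T\setminus\{1,2,3\}$ with $|H|=L-2$. Give the attacker $(7,8)$ on $H$, $(1,2)$ on target 3, and $(-2,-1)$ outside $H\cup\{1,2,3\}$. The defender's payoffs are $(1,0)$ except as specified below.

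*Case 1: $\{1,2\}$ is not coverable.* Give the attacker $(7,8)$ on target 1 and $(0,6)$ on target 2. Give the defender $(2n,0)$ on target 1 and $(1-6n,-6n)$ on target 2. The attacker strikes $H\cup\{1\}$ and the better of 2 and 3.

In an NE, $w_1=2n>w(T\setminus\{1\})$, so $c_1=1$ and $c_2=0$. Committing to this $c$ draws an attack on 2 and yields at most $-3n$. Committing to a member containing 2 yields at least $0$.

*Case 2: $\{1,2\}$ is coverable.* On targets 1 and 2, give the attacker $(0,6)$ and the defender $(2n,0)$. Give the defender $(1-6n,-6n)$ on target 3. The attacker strikes $H$ and two of the targets 1, 2, 3.

In an NE, $a_1+a_2\ge1$, so by symmetry assume $a_1\ge1/2$. Then $w_1\ge n>w(T\setminus\{1,2\})$, and every set omitting 1 weighs less than $\{1,2\}$. Thus $c_1=1$ and $v_1(c)<v_3(c)$. Committing to $c$ draws an attack on 3 and yields at most $-3n$. The defender could instead mix equally between a member omitting 1 and a member omitting 2. Then $v_1,v_2\ge3>v_3$, and she obtains at least $0$.

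The deciding inequalities in both cases are strict, so they persist under small changes of the payoffs. ∎

We turn to interchangeability. The first lemma is a version of the familiar substitutes property of matroids. We include a proof because we need it for arbitrary optimal bases, including under ties.

**Lemma 4.2.** *Let $B$ and $B'$ be maximum-weight bases of a matroid on $T$ for real weights $w$ and $w'$, respectively. Let $S=\{i:w'_i>w_i\}$. Then $|B\cap S|\le|B'\cap S|$. If $w,w'\ge0$, the same holds for maximum-weight independent sets.*

*Proof.* Let $F$ be the span of $(B'\cap S)\cup(B\setminus S)$. It suffices to show that $F=T$, for then $|B'\cap S|+|B\setminus S|\ge|B|$.

Suppose not. Choose $i\notin F$ maximizing $m_i=\max(w_i,w'_i)$, with $i\notin S$ if possible. Recall that each element is spanned by those elements of an optimal basis that weigh at least as much as it does.

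If $i\notin S$, there is therefore some $j\in B\setminus F$ with $w_j\ge w_i$. This $j$ lies in $S$, so $m_j>w_j\ge m_i$. If $i\in S$, there is some $j\in B'\setminus F$ with $w'_j\ge w'_i$. This $j$ lies outside $S$, and $m_j\ge m_i$. Both cases contradict the choice of $i$.

For the last assertion, extend the two independent sets to bases. The added elements have weight zero, and the bases are optimal. No element added to the second set lies in $S$, because $w'>0$ on $S$. ∎

**Lemma 4.3.** *Suppose that the coverable sets form a matroid. Let $(c,a)$ and $(c',a')$ be NE with $a\ne a'$, and put $S=\{i:a'_i>a_i\}$ and $S'=\{i:a'_i<a_i\}$. Then there is a number $\lambda$ such that*
$$c_i=c'_i=(u_i-\lambda)/\gamma_i\qquad(i\in S\cup S').$$
*Moreover, $c(S)$ and $c(S')$ are integers.*

*Proof.* Both sets are nonempty, since $a(T)=a'(T)$. Let $\lambda,\lambda'$ be the thresholds in (3), and assume by symmetry that $\lambda\le\lambda'$. For $i\in S$,
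$$v_i(c)\le\lambda\le\lambda'\le v_i(c'),\tag{4}$$
so $c'_i\le c_i$.

On the other hand, $S$ is exactly the set of targets whose weight is larger in the second equilibrium. By Lemma 4.2, $|B\cap S|\le|B'\cap S|$ for every $B$ in the defender's first support and every $B'$ in her second. Averaging gives $c(S)\le c'(S)$.

Hence $c=c'$ on $S$, and equality holds throughout (4). All the counts $|B\cap S|$ and $|B'\cap S|$ must also coincide, so $c(S)$ is an integer. Since $\lambda=\lambda'$, we may exchange the two equilibria and repeat the argument for $S'$. ∎

**Lemma 4.4.** *If the coverable sets form a matroid, then the NE are interchangeable for all payoffs and have a common outcome for almost all payoffs.*

*Proof.* Let $(c,a)$ and $(c',a')$ be NE, with weights $w$ and $w'$. Interchangeability is immediate if $a=a'$. Otherwise, Lemma 4.3 gives
$$(a'-a)\cdot v(c)=\lambda\,(a'(T)-a(T))=0,$$
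so $a'$ is a best response to $c$. The lemma also gives $(w-w')\cdot(c-c')=0$. Since $w\cdot(c-c')\ge0\ge w'\cdot(c-c')$, both terms vanish. Thus $c$ is a best response to $a'$.

For uniqueness, first suppose that $a\ne a'$. By Lemma 4.3, there are integers $0\le m,m'\le n$ with
$$\frac{\sum_{i\in S}u_i/\gamma_i-m}{\sum_{i\in S}1/\gamma_i}=\frac{\sum_{i\in S'}u_i/\gamma_i-m'}{\sum_{i\in S'}1/\gamma_i}.$$
As $S$ and $S'$ are disjoint and nonempty, this is a nontrivial affine equation in $u$ for every $\gamma$. There are finitely many such equations, so this case is confined to a null set of payoffs.

Next suppose that $a=a'$, but that $c$ and $c'$ differ at an attacked target. For each $\tau>0$, all maximum-weight independent sets have the same number of elements of weight $\tau$. So $c$ and $c'$ have equal sums over each class of targets with the same positive weight. Let $F=\{i:0<a_i<1\}$. On $F$, (3) gives $v_i(c)=\lambda$ and $v_i(c')=\lambda'$.

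If $F=\emptyset$ or $\lambda=\lambda'$, then $c=c'$ on $F$. The vectors must then differ at two targets $i,j$ of equal weight with $a_i=a_j=1$. This forces $\delta_i=\delta_j$.

Otherwise, say $\lambda<\lambda'$. Then $c'_i<c_i$ for each $i\in F$, so some target $\pi(i)$ of the same weight has $c'_{\pi(i)}>c_{\pi(i)}$. This target lies outside $F$, so $a_{\pi(i)}=1$. It follows that
$$\sum_{i\in F}\delta_{\pi(i)}/\delta_i=a(F)\in\{1,\dots,L\}.$$
This equation is nontrivial because $\pi(F)\cap F=\emptyset$. In both subcases, $\delta$ lies in a finite union of null sets. ∎

For the converse, we embed Example 1 in a general family. This requires keeping a possibly large set $Z$ covered even when $L=2$. We achieve this with attacks on $Z$ that have small probability but large weight.

**Lemma 4.5.** *If the coverable sets do not form a matroid, then for every $2\le L<n$ there is a nonempty open set of payoffs with two NE that are not interchangeable and have different attack vectors.*

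*Proof.* Choose $A,B$ violating the matroid axiom with $|A\setminus B|$ as small as possible. The set $A\setminus B$ is nonempty. Call one of its elements 3, and put $Z=A\setminus\{3\}$. By minimality, we can add two elements of $B$ to $Z$, one after the other. Call them 1 and 2. Then $Z\cup\{1,2\}$ and $Z\cup\{3\}$ are coverable, while $Z\cup\{1,3\}$ and $Z\cup\{2,3\}$ are not.

Let $R=T\setminus(Z\cup\{1,2,3\})$ and $M=200n$. Set
$$(\delta_1,\delta_2,\delta_3)=(8,1,4),\qquad \delta_i=M\ \ (i\in Z),\qquad \delta_i=1/M\ \ (i\in R).$$
Choose $H\subseteq T\setminus\{1,2,3\}$ with $|H|=L-2$, and give the attacker the following payoffs.

| Target 1 | Target 2 | $H\cup\{3\}$ | $Z\setminus H$ | $R\setminus H$ |
|---|---|---|---|---|
| $(1,2)$ | $(0,3)$ | $(M+1,M+2)$ | $(-1,M)$ | $(-2,-1)$ |

For $h\in\{1,2\}$, impose the extra constraint $a_h\le1/4$. The restricted game is a finite game on the vertices of two polytopes, so it has an equilibrium $(c,a)$. The attacker strikes $H\cup\{3\}$ with probability one and divides one further unit among the other targets. One of the targets 1 and 2 is unrestricted and has nonnegative value. He therefore avoids every target of value at most $-1$.

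We first show that $Z$ is almost always covered. Note that $w(T\setminus Z)<14$. If a set in the defender's support omits $g\in Z$, then comparing it with $Z$ gives $w_g<14$. Thus $c_g=1$ on $Z\cap H$. For $g\in Z\setminus H$, either $a_g<14/M$, or else $c_g=1$ and hence $a_g=0$. Therefore
$$a_1+a_2\ge0.93.$$
Targets 1 and 2 have value at most 3, so every $g\in Z\setminus H$ also has value at most 3. This means $1-c_g\le4/(M+1)$. By a union bound, the defender covers all of $Z$ with probability at least $0.98$.

*The case $h=1$.* Here $w_1+w_2+w(R)<4=w_3$. A maximum-weight set containing $Z$ must contain 3, and hence neither 1 nor 2. So $c_2\le0.02$ and $v_2(c)>2.9>v_1(c)$. It follows that $a_1=0$.

*The case $h=2$.* Here $a_1\ge0.68$, so $w_1>\max(w_2,w_3)$. Suppose that $a_2=1/4$, so that $w_2>w(R)$. A coverable set containing $Z$ but not both 1 and 2 weighs at most $w(Z)+w_1+w(R)$, which is less than $w(Z\cup\{1,2\})$. So $c_2\ge0.98$ and $v_2(c)<0.1<v_1(c)$, contradicting $a_2>0$. Hence $a_2<1/4$.

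In each case the extra constraint is slack. The attacker's objective is linear, so both profiles are equilibria of the original game. The second attack vector has $a_1>0$ and $a_2<1$, so it is not a best response to the first coverage vector. Each comparison used to exclude a set or an attack has a fixed positive margin, so the argument applies to all sufficiently close payoffs. ∎

Lemmas 4.4 and 4.5 give our second main result.

**Theorem 4.6.** *For each fixed $2\le L<n$, the following are equivalent:*

1. *The coverable sets form a matroid.*
2. *The NE are interchangeable for all payoffs.*
3. *The NE are interchangeable for almost all payoffs.*
4. *The NE outcome is unique for almost all payoffs.*

**Corollary 4.7.** *These properties hold whenever every schedule has at most one target, even if different resources can reach different targets.*

*Proof.* The coverable sets are those that can be matched to distinct resources. They form a transversal matroid (Edmonds & Fulkerson, 1965). ∎

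## 5. Random Schedules

In their simulations with one attacker resource, Korzhyk, Yin, et al. (2011) saw the failures of $\Omega_{SSE}\subseteq\Omega_{NE}$ disappear as random schedules were added. We show that, past a sharp threshold, failures disappear for all payoffs simultaneously.

Fix $K\ge1$ and $s\ge2$. Make each $s$-element subset of $T$ a schedule independently with probability $p=p(n)\ge1/n$. The defender has $K$ identical resources, which may stay idle, and the attacker has one resource.

**Theorem 5.1.** *Let $\omega=np-(s-1)\ln n-\ln\ln n$. As $n\to\infty$, the probability that $\Omega_{SSE}\subseteq\Omega_{NE}$ holds for all payoffs tends to $1$ if $\omega\to\infty$, and to $0$ if $\omega\to-\infty$.*

*Proof.* Call an $(s-1)$-element set *free* if it lies in exactly one schedule. With $d=n-s+1$, a given set is free with probability $q=dp(1-p)^{d-1}$. The number $N$ of free sets has mean $\mu=\binom n{s-1}q$.

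If $\omega\to\infty$, then $\mu\le e^s\,np\,e^{-\omega}/\ln n\to0$. When no set is free, the schedules have the release property. Proposition 3.5 and Theorem 3.4 give the first claim.

Now let $\omega\to-\infty$. Then $1\le np=O(\ln n)$ and $\mu=\Theta(n^{s-1}np\,e^{-np})$. The expression $n^{s-1}np\,e^{-np}$ decreases in $np$ on this range, and it tends to $(s-1)e^C$ when $\omega=-C$ is fixed. Hence $\mu\to\infty$.

The events that two distinct sets are free are independent unless their union has size $s$. Each set has $(s-1)d$ such partners. Conditioning on whether the union is a schedule shows that two partners are both free with probability at most $q/d+q^2/(1-p)$. Thus
$$\mathbb E N^2\le s\mu+\mu^2/(1-p).$$
By Chebyshev's inequality, a free set exists with probability tending to one. By Chernoff bounds, we may also assume that the number of schedules is $\Omega(n^{s-1})$, and that each $(s-1)$-set lies in at most $\Delta=(\ln n)^2$ of them. Each $t$-set with $1\le t<s$ then lies in at most $n^{s-1-t}\Delta$ schedules.

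Let $F$ be free, with schedule $E_1=F\cup\{k\}$. We choose schedules $E_2,\dots,E_K$ so that $E_1,\dots,E_K$ are disjoint and their union contains no other nonempty schedule. Let $Y$ be the union chosen so far. We must avoid the $O(n^{s-2}\Delta)$ schedules that meet $Y$. We must also avoid every schedule containing $E\setminus Y$ for a schedule $E$ with $1\le|E\setminus Y|<s$. For $|E\setminus Y|=t$, there are $O(n^{t-1}\Delta)$ choices of $E$, and each excludes at most $n^{s-1-t}\Delta$ schedules. Only $O(n^{s-2}\Delta^2)$ schedules are excluded in total, so a choice remains for large $n$.

Put $B=E_1\cup\dots\cup E_K$ and $X=B\setminus\{k\}$. Since $|X|=Ks-1$, any $K$ schedules covering $X$ include at least $K-1$ that lie inside $X$. These are among $E_2,\dots,E_K$ and miss $F$. The remaining schedule contains $F$, so it is $E_1$ and covers $k$. The target $k$ is contested because $\emptyset\in\mathcal D$. The release property fails, and Theorem 3.4 gives the second claim. ∎

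## 6. Uncertainty About the Attacker's Type

Now the attacker has finitely many types $\theta$. Each has a probability $p_\theta>0$, a number of resources $1\le L_\theta<n$, and its own payoffs. We call the list $(p_\theta,L_\theta)_\theta$ the *type structure*. As in Li et al. (2016), the defender's payoffs do not depend on the type. If type $\theta$ plays $a^\theta$, the weights are $w_i=\delta_i\bar a_i$, where $\bar a=\sum_\theta p_\theta a^\theta$.

Call $\mathcal D$ *uniform* if there are disjoint sets $Z,W\subseteq T$ and an integer $m$ such that its maximal members are exactly the sets $Z\cup X$ with $X\subseteq W$ and $|X|=m$.

**Theorem 6.1.** *(a) The inclusion $\Omega_{SSE}\subseteq\Omega_{NE}$ holds for all type structures and payoffs if and only if no target is contested.*

*(b) The NE are interchangeable for almost all payoffs, under every type structure, if and only if $\mathcal D$ is uniform.*

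*In both parts, counterexamples need at most two types.*

The "if" direction of (b) is essentially known (Li et al., 2016; Conitzer, 2026), and we include a proof for completeness. Its first step corresponds to Lemma 1 of Li et al.

*Proof.* (a) With no contested target, the defender has only one strategy. Suppose that target 1 is contested, and take two equally likely types with one resource each. Choose the first type's payoffs so that he always attacks 1. The second has payoffs $(0,3)$ on target 1, $(1,2)$ on target 2, and $(-2,-1)$ elsewhere. Give the defender $(2,0)$ on target 1 and $(-3,-4)$ on target 2.

Every NE has $w_1\ge1>w_2$, and hence $c_1=1$. Committing to such a strategy yields at most $-1/2$. Committing to a member that omits 1 yields $0$.

(b) *Sufficiency.* Take two NE with coverage vectors $c,c'$, and put $U=\{i:c'_i>c_i\}$ and $V=\{i:c'_i<c_i\}$. For each type, apply Lemma 4.2 to its values, with the $L_\theta$-element sets as bases. This gives
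$$\bar a'(U)\le\bar a(U),\qquad \bar a(V)\le\bar a'(V).\tag{5}$$
As in Lemma 4.3, equality forces every $a^\theta(U)$, respectively every $a^\theta(V)$, to be an integer.

The defender's best response has a threshold $\tau\ge0$ on $W$. There, $c_i>0$ implies $w_i\ge\tau$, and $c_i<1$ implies $w_i\le\tau$. Also, $c(W)=m$ if $\tau>0$. Define $\tau'$ likewise, and assume $\tau\le\tau'$.

We have $w_i\le\tau\le\tau'\le w'_i$ on $U\cap W$, and $w_i=0$ on $U\cap Z$. By (5), $w=w'$ on $U$. If $\tau<\tau'$, it follows that $U\cap W=\emptyset$, and then $c'(W)=m\ge c(W)$ gives $V\cap W=\emptyset$. So in either case the same argument applies to $V$. Thus $w=w'$ on $U\cup V$, with common value $0$ in $Z$ and $\tau$ in $W$.

Suppose that some target in $U\cup V$ has positive weight. Then $\tau=\tau'>0$ and $c(W)=c'(W)$, so both $U$ and $V$ meet $W$. Moreover,
$$\frac{\sum_{i\in U\cap W}1/\delta_i}{\sum_{i\in V\cap W}1/\delta_i}=\frac{\bar a(U)}{\bar a(V)}.$$
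The right side lies in a finite set determined by the type structure. Hence this occurs only for a null set of $\delta$.

Outside that set, $c$ and $c'$ agree on every target attacked in either equilibrium, so both are best responses in both equilibria. For each type,
$$a^\theta\cdot v^\theta(c)\ge a'^\theta\cdot v^\theta(c)=a'^\theta\cdot v^\theta(c')\ge a^\theta\cdot v^\theta(c')=a^\theta\cdot v^\theta(c).$$
Equality holds throughout, which proves interchangeability.

*Necessity.* By Lemma 4.5, we may assume that the coverable sets form a matroid. Delete its loops and coloops. If $\mathcal D$ is not uniform, the remaining matroid has a nonspanning circuit $C$. Choose two elements $1,2\in C$, a hyperplane containing $C$, and two elements $3,4$ outside this hyperplane. These choices are possible because no loops or coloops remain.

Extend $C\setminus\{2\}$ to a basis of the hyperplane, remove 1, and add back the coloops. Call the result $Z$. Then $Z\cup\{1,2\}$ is dependent, while $Z\cup\{i,j\}$ is a basis, and hence a member of $\mathcal D$, for all $i\in\{1,2\}$ and $j\in\{3,4\}$.

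Let $\delta_i=10$ on $Z$ and $(\delta_1,\dots,\delta_4)=(9,6,3,1)$. Take two types with $|Z|+2$ resources each. Using high and low payoffs on the remaining targets, we arrange the following.

- Type $\alpha$ has probability $1/3$ and always attacks $Z\cup\{1\}$. His last attack goes to target 2, with payoffs $(0,3)$, or to target 3, with payoffs $(1,2)$.
- Type $\beta$ has probability $2/3$ and always attacks $Z\cup\{2\}$. His last attack goes to target 1, with payoffs $(1,2)$, or to target 4, with payoffs $(0,3)$.

Consider these two profiles.

| Covered set | $\alpha$ chooses | $\beta$ chooses | $(w_1,w_2,w_3,w_4)$ |
|---|---|---|---|
| $Z\cup\{1,4\}$ | 2 | 1 | $(9,6,0,0)$ |
| $Z\cup\{2,3\}$ | 3 | 4 | $(3,4,1,2/3)$ |

The greedy algorithm shows that the defender best-responds in each row. Each type plays his unique best response. The rows are therefore equilibria that are not interchangeable, and they remain so for all nearby payoffs. ∎

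Unlike in Theorem 4.6, "almost all" cannot be strengthened to "all" here.

**Example 2.** One resource can cover any one of three targets, and all $\delta_i$ are equal. There are three equally likely types with one resource each. Type $\alpha$ has payoffs $(0,4)$ on target 1 and $(2,3)$ on target 2. Type $\beta$ has these two pairs exchanged. Neither ever attacks 3, while the third type always does.

Against $(0,0,1)$, types $\alpha$ and $\beta$ strictly prefer targets 1 and 2, respectively. Against $(1/2,1/2,0)$, they strictly prefer 2 and 1. In both cases all weights are equal. So both profiles are equilibria, and they are not interchangeable.

## 7. Additional Related Work

Korzhyk, Conitzer, and Parr (2011) proved interchangeability against multiple attacks for identical single-target resources. This is the uniform-matroid case of the first assertion of Lemma 4.4. Clanin and Bhattacharya (2022) describe the equilibria of that model in more detail. Li et al. (2016) assert interchangeability for catcher-evader games, which include its Bayesian version. Conitzer (2026), crediting ChatGPT, states the Bayesian property for generic games. Example 2 shows that this qualification is needed when strategies are interchanged type by type.

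Xu (2016) studies security games by fixing the defender's set system and letting the payoffs vary, and shows that this system determines the complexity of computing equilibria. Wang and Shroff (2017) take this approach to multiple attacks. We adopt the same viewpoint for structural questions. SSAS also appears as a hypothesis in work on multiple defenders (Song, Ling, & Fang, 2023).

Lemma 4.2 belongs to the theory of gross substitutes begun by Kelso and Crawford (1982). Matroids mark a similar boundary for congestion games (Ackermann, Röglin, & Vöcking, 2008), where counterexamples are likewise built by embedding a small configuration in an arbitrary non-matroid.

## 8. Summary

Against a single attack, the release property is exactly the condition under which Stackelberg strategies are Nash strategies for all payoffs. It covers many tour systems that SSAS excludes, and it holds for random schedules once their density passes a threshold of order $(\ln n)/n$. Against multiple attacks, no nontrivial scheduling condition gives this guarantee, while interchangeability and generic uniqueness hold exactly for matroids. With Bayesian attackers, only uniform families retain generic interchangeability. These results cover every family of defender strategies. We have not classified games in which the attacker also faces scheduling constraints.
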